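\documentclass[10pt,centertags,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bG}{\mathbb G}
\newcommand{\bE}{\mathbb E}
\newcommand{\ud}{\mathrm d}

\begin{document}

\title[Sharp conditions for LRM under restricted information]{Sharp conditions for local risk-minimization under restricted information}
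\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study local risk-minimization in a semimartingale market, possibly with jumps, for agents who see the asset prices but not the full information flow. We prove that, if the mean-variance tradeoff under full information is bounded by a constant $c<\log 2$, then at every such information level each square-integrable claim has a unique optimal strategy. We compute this strategy and show that the $L^2$-norm of its cost is at most $e^c/(2-e^c)$ times that of the claim. More generally, it suffices that the maximal conditional Sharpe ratio be smaller than one. The threshold and the bound are optimal: existence may fail for $c=\log 2$, and uniqueness may fail for every larger $c$. We also show that the structure condition passes to the smaller filtration without any integrability assumption on the tradeoff.
\end{abstract}

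\maketitle

{\bf Keywords}: Local risk-minimization; partial information; F\"ollmer-Schweizer decomposition; Sharpe ratio; reverse H\"older inequality.

{\bf AMS MSC 2020}: Primary: 91G20; 60G44; Secondary: 60G35; 60H05.

\section{Introduction}

This paper deals with the {\em local risk-minimization} approach (see e.g.~\cite{fs91,s01}) in a semimartingale market whose participants have only part of the information. The price process $S$ is modelled in a filtration $\bF$, while trading is based on a filtration $\bH$ with
\begin{equation}\label{eq:filt}
\F^S_t\subseteq\cH_t\subseteq\F_t,\quad t\in[0,T],
\end{equation}
where $\bF^S$ is generated by $S$. Hedging a claim $\xi\in L^2(\cH_T,\bP)$ then amounts to finding its F\"ollmer-Schweizer decomposition with respect to $S$ and $\bH$. We ask which conditions on the model, as it is given in $\bF$, guarantee that this problem has a unique solution, and how the solution is obtained.

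When $S$ is a martingale, hedging under restricted information was solved in~\cite{s94}. For semimartingales, a decomposition based on a weak notion of orthogonality is constructed in~\cite{ccr}, under a deterministic modulus of continuity for the sharp bracket and a bound on the drift. Our starting point is the work of Ceci, Colaneri and Cretarola~\cite{ccc}, continued in~\cite{ccc2}. They transfer the structure condition from $\bF$ to $\bH$ when the mean-variance tradeoff $K^\F$ is integrable, and they describe the optimal strategy in terms of minimal martingale measures. The existence of the strategy is an assumption in~\cite{ccc}, together with positivity and exponential moment conditions in both filtrations. Moreover, the formula of~\cite[Proposition 4.7]{ccc}, which uses the minimal martingale measure of $\bF$, does not hold in the stated generality, see Remark~\ref{rem:ccc}.

In a single filtration, every claim has a unique decomposition if the tradeoff is bounded~\cite{ms95}. Necessary and sufficient conditions, centred on a reverse H\"older inequality for the minimal density, are given in~\cite{dmsss} for continuous prices and in~\cite{cks} in general; see also~\cite{dt}. These criteria can be used in $\bH$, but they concern the filtered drift, which is rarely explicit. Filtration shrinkage is studied in~\cite{bjjn} for semimartingale characteristics and in~\cite{kr} for deflators of continuous prices. To our knowledge, it has not been determined whether solvability of the hedging problem survives a loss of information.

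We show that it does so exactly up to a threshold. Among all c\`adl\`ag models with $K^\F_T\le c$ and all filtrations satisfying \eqref{eq:filt}, the situation is the following, see Theorems~\ref{th:main} and~\ref{th:sharp}.
\begin{center}
\smallskip
\begin{tabular}{l|ll}
 & existence for every claim & uniqueness\\ \hline
$c<\log 2$ & holds & holds\\
$c=\log 2$ & may fail & holds\\
$c>\log 2$ & may fail & may fail
\end{tabular}
\smallskip
\end{center}
For $c<\log2$ the strategy is given by a closed formula and by a geometrically convergent series of projections, and its cost satisfies
\[
\|C_T\|_{L^2}\le\frac{e^c}{2-e^c}\,\|\xi\|_{L^2},
\]
with the best possible constant. Nothing is assumed on $\bH$ beyond \eqref{eq:filt}. The price may be multidimensional and may jump at predictable times, and the minimal densities may vanish or change sign.

The key point is to work with the maximal conditional Sharpe ratio which, unlike the tradeoff, can only decrease when information is lost. We prove that the hedging problem is well posed as soon as this ratio is smaller than one. The proof uses two tools from mean-variance hedging, namely the opportunity process of~\cite{ck} and the feedback strategies of~\cite{s94b}.

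Finally, we construct arbitrage-free models showing that the constants are optimal. The number $e^c$ above may be replaced by the reverse H\"older constant of the minimal density in $\bF$, and in this form the result is sharp already for continuous prices. For continuous prices with bounded tradeoff, we locate the critical value of $c$ between $3\log3-2$ and $8/5$; we do not determine it exactly.

The plan is as follows. Section~\ref{sec:setting} sets up the hedging problem. In Section~\ref{sec:SC} we transfer the structure condition to $\bH$. The main result is proved in Section~\ref{sec:strategy} and its optimality in Section~\ref{sec:models}. One technical proof is deferred to the Appendix.

\section{The hedging problem under partial information}\label{sec:setting}

Fix a probability space $(\Omega,\F,\bP)$, a finite horizon $T$ and two filtrations $\bF=\{\F_t,\ t\in[0,T]\}$ and $\bH=\{\cH_t,\ t\in[0,T]\}$. All filtrations satisfy the usual conditions, and their initial $\sigma$-fields need not be trivial. The market consists of a riskless asset with price $1$ and of $d$ risky assets. Their discounted price $S$ is a c\`adl\`ag $\bF$-semimartingale satisfying \eqref{eq:filt} and
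\begin{equation}\label{eq:S2}
\bE\Big[\sup_{t\in[0,T]}|S_t|^2\Big]<\infty.
\end{equation}
By Stricker's theorem $S$ is also an $\bH$-semimartingale, and the integral of a bounded $\bH$-predictable process is the same in both filtrations (see~\cite{pp}). We write the canonical decompositions in $\bF$ and in $\bH$ as
\[
S=S_0+M+B=S_0+N+R,
\]
where $M,N$ are locally square-integrable martingales and $B,R$ are predictable processes of finite variation in the respective filtrations. Our only other standing assumption is the {\em structure condition} with respect to $\bF$: for some $\bF$-predictable process $\alpha^\F$,
\begin{equation}\label{eq:SC}
\ud B=\ud\langle M\rangle\,\alpha^\F,\qquad K^\F_t:=\int_0^t(\alpha^\F)^\top\ud\langle M\rangle\,\alpha^\F<\infty,\quad t\in[0,T].
\end{equation}
The process $K^\F$ is called the {\em mean-variance tradeoff}.

We write $\theta\cdot X=\int\theta^\top\ud X$ and denote by $\|\cdot\|$ the norm of $L^2(\bP)$. Localizing sequences satisfy $\bP(\tau_k=T)\to1$. Two standard facts will be used freely. A c\`adl\`ag predictable process null at zero is locally bounded. If $D$ is predictable and of finite variation, then $[X,D]=\Delta D\cdot X$ for every semimartingale $X$, and this is a local martingale whenever $X$ is one (see~\cite[I.4.49]{js}).

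Let $L^2_{\rm loc}(N)$ be the space of $\bH$-predictable processes $\theta$ with $\int_0^T\theta^\top\ud\langle N\rangle\theta<\infty$ a.s. Let $L^2(N)$ be the Hilbert space of those for which $\|\theta\|_N^2:=\bE[\int_0^T\theta^\top\ud\langle N\rangle\theta]$ is finite. Integrands at distance zero are identified.

\begin{definition}
The space $\Theta(\bH)$ consists of the $\theta\in L^2(N)$ with $\int_0^T|\theta^\top\ud R|\in L^2(\bP)$. An {\em $\bH$-pseudo optimal strategy} for a claim $\xi\in L^2(\cH_T,\bP)$ is given by a position $\beta\in\Theta(\bH)$ in the risky assets and a value process $V$ with $V_T=\xi$, such that the {\em cost} $C=V-\beta\cdot S$ is a square-integrable $\bH$-martingale strongly orthogonal to $N$.
\end{definition}

This is the notion of optimality used in~\cite{ccc}; see~\cite[Theorem 3.3]{s01} for its equivalence, under mild conditions, with the original definition of local risk-minimization. With $A=C-C_0$, such a strategy is the same thing as a {\em F\"ollmer-Schweizer decomposition} $\xi=V_0+(\beta\cdot S)_T+A_T$.

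For $\zeta\in L^2(\cH_T,\bP)$, let $\Pi\zeta\in L^2(N)$ be its Galtchouk-Kunita-Watanabe integrand, so that $(\Pi\zeta\cdot N)_T$ is the orthogonal projection of $\zeta$ on $\{(\varphi\cdot N)_T:\varphi\in L^2(N)\}$. Then $\beta\in\Theta(\bH)$ yields an $\bH$-pseudo optimal strategy for $\xi$ if and only if
\begin{equation}\label{eq:criterion}
\Pi\big(\xi-(\beta\cdot S)_T\big)=0,
\end{equation}
and in that case $C_t=\bE[\xi-(\beta\cdot S)_T|\cH_t]$.

Next we introduce two constants which measure the size of the drift. For $\bG\in\{\bF,\bH\}$, let $\X_t(\bG)$ be the space of gains $\sum_{i<k}\theta_i^\top(S_{t_{i+1}}-S_{t_i})$, where $t\le t_0\le\dots\le t_k\le T$ and $\theta_i$ is bounded and $\G_{t_i}$-measurable. The minimal density started at time $t$ is the Dol\'eans-Dade exponential
\[
L^{(t)}:=\E\big(-(\I_{(t,T]}\alpha^\F)\cdot M\big).
\]
If $L^{(0)}$ is a strictly positive square-integrable martingale, it is the density of the {\em minimal martingale measure} $\bP^*$. We do not assume this.

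\begin{definition}
The {\em maximal conditional Sharpe ratio} $\rho(\bG)$ is the infimum (possibly $\infty$) of the constants $\rho\ge0$ such that
\begin{equation}\label{eq:sharpe}
\bE[X|\G_t]^2\le\rho^2\,{\rm Var}(X|\G_t),\quad t\in[0,T],\ X\in\X_t(\bG).
\end{equation}
The {\em reverse H\"older constant} is $\Lambda(\bF):=\sup_t\|\bE[(L^{(t)}_T)^2|\F_t]\|_{L^\infty}$ if every $L^{(t)}$ is a square-integrable martingale, and $\Lambda(\bF):=\infty$ otherwise.
\end{definition}

The next lemma is elementary. Its middle inequality is the bound of Hansen and Jagannathan~\cite{hj}.

\begin{lemma}\label{lem:chain}
We have $1+\rho(\bH)^2\le1+\rho(\bF)^2\le\Lambda(\bF)\le\exp\|K^\F_T\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By computing a discriminant, \eqref{eq:sharpe} says that $\bE[(y-X)^2|\G_t]\ge y^2/(1+\rho^2)$ for all $y\in\R$. Since $\X_t(\bG)$ is a vector space, this is equivalent to
\begin{equation}\label{eq:sharpe2}
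\bE[(1-X)^2|\G_t]\ge\frac1{1+\rho^2},\quad t\in[0,T],\ X\in\X_t(\bG).
\end{equation}
The first inequality now follows from $\X_t(\bH)\subseteq\X_t(\bF)$ and the tower property.

Let $\Lambda(\bF)<\infty$. By \eqref{eq:SC} and integration by parts, $L^{(t)}S$ is a local martingale on $[t,T]$. It is a martingale by \eqref{eq:S2} and Doob's inequality. Hence $\bE[L^{(t)}_T(1-X)|\F_t]=1$ for $X\in\X_t(\bF)$, and the Cauchy-Schwarz inequality gives the second inequality.

Finally, the compensator of $(L^{(t)})^2$ is $(\I_{(t,T]}(L^{(t)}_-)^2)\cdot K^\F$. Thus $(L^{(t)})^2/\E(\I_{(t,T]}\cdot K^\F)$ is a nonnegative local martingale, hence a supermartingale. Its denominator is at most $\exp K^\F_T$, so $\bE[(L^{(t)}_\tau)^2|\F_t]\le\exp\|K_T^\F\|_{L^\infty}$ for every stopping time $\tau\ge t$. This gives the last inequality.
\end{proof}

\section{The structure condition with respect to $\bH$}\label{sec:SC}

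We denote by $D^{p,\bH}$ the $\bH$-predictable dual projection of a process $D$. The structure condition in $\bH$ is obtained in~\cite[Proposition 3.1]{ccc} under the assumption $\bE[K^\F_T]<\infty$. For continuous prices this assumption is known to be superfluous, since the structure condition is then a no-arbitrage property (see~\cite[Section 2]{kr}). We remove it in general.

\begin{proposition}\label{prop:SC}
There is a process $\alpha^\cH\in L^2_{\rm loc}(N)$ such that $\ud R=\ud\langle N\rangle\,\alpha^\cH$. Moreover,
\begin{equation}\label{eq:bracket}
\langle N\rangle=\big(\langle M\rangle+[B]\big)^{p,\bH}-[R].
\end{equation}
\end{proposition}

\begin{proof}
The process $[S]$ is $\bH$-locally integrable, and its compensators in $\bF$ and $\bH$ are $\langle M\rangle+[B]$ and $\langle N\rangle+[R]$. This gives \eqref{eq:bracket}. It also gives, for every bounded $\bH$-predictable $\theta$, the first of the inequalities
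\begin{equation}\label{eq:two}
\bE\big[\langle\theta\cdot M\rangle_T\big]\le\bE\big[\langle\theta\cdot N\rangle_T+[\theta\cdot R]_T\big],\qquad \sup_t\,(\theta\cdot B)_t^2\le\langle\theta\cdot M\rangle_T\,K^\F_T.
\end{equation}
The second one follows from \eqref{eq:SC} and the Kunita-Watanabe inequality.

Write $\ud\langle N\rangle=v\,\ud\Xi$ and $\ud R=b\,\ud\Xi$, where $v,b,\Xi$ are $\bH$-predictable and $\Xi$ is increasing. Let $b'$ be the orthogonal projection of $b$ on $\ker v$, and put $\theta=b'/(1+|b'|)$. Then $\theta\cdot N=0$, so $\theta\cdot S=\theta\cdot R$ is $\bF$-predictable and of finite variation. Therefore $\theta\cdot M=0$, and $\theta\cdot B=0$ by \eqref{eq:two}. Thus $\theta\cdot R=0$, that is, $b'=0$ $(\bP\otimes\ud\Xi)$-a.e. Hence $b=v\alpha$, where $\alpha:=v^+b$ and $v^+$ is the pseudoinverse of $v$.

It remains to show that $\int_0^T\alpha^\top\ud R<\infty$. Put $\varkappa=\alpha^\top\Delta R\ge0$ and
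\[
J^k=\int\frac{\I_{\{|\alpha|\le k\}}}{1+\varkappa}\,\alpha^\top\ud R,\qquad \theta^k=\frac{\I_{\{|\alpha|\le k\}}\,\alpha}{(1+\varkappa)(1+J^k)},\qquad k\ge1.
\]
The process $J^k$ is predictable and increasing, with jumps smaller than $1$. We have
\[
\langle\theta^k\cdot N\rangle_T+[\theta^k\cdot R]_T=\int_0^T\frac{\ud J^k}{(1+J^k)^2}\le1,\qquad
(\theta^k\cdot R)_T=\int_0^T\frac{\ud J^k}{1+J^k}\ge\frac12\log(1+J^k_T).
\]
By \eqref{eq:two}, the sequence $(\theta^k\cdot R)_T=(\theta^k\cdot M+\theta^k\cdot B-\theta^k\cdot N)_T$ is bounded in probability. The increasing sequence $J^k_T$ therefore has an a.s. finite limit, which is $\int_0^T(1+\varkappa)^{-1}\alpha^\top\ud R$. In particular $\sum_t\varkappa_t/(1+\varkappa_t)<\infty$, so $\varkappa$ is bounded on almost every path. Hence $\int_0^T\alpha^\top\ud R<\infty$, and we may take $\alpha^\cH=\alpha$.
\end{proof}

\begin{remark}
If $B$ is continuous, so is $R$, and \eqref{eq:bracket} becomes the identity $\langle N\rangle=\langle M\rangle^{p,\bH}$ of~\cite{ccc,ccc2}. In general the additional terms are needed. For instance, let $\bH=\bF^S$ and let $S$ move only at time $T$, by the sum of two independent nondegenerate variables, the first of which is known in advance in $\bF$. Then $\langle N\rangle_T$ is the variance of the sum, while $\langle M\rangle_T$ is the variance of the second summand.
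\end{remark}

From now on we write
\[
K^\cH:=\alpha^\cH\cdot R,\qquad Z^{(t)}:=\E\big(-(\I_{(t,T]}\alpha^\cH)\cdot N\big),
\]
and we define $\Lambda(\bH)$ from $Z^{(t)}$ as $\Lambda(\bF)$ was defined from $L^{(t)}$. By Proposition~\ref{prop:SC} and the Kunita-Watanabe inequality, every $\theta\in L^2_{\rm loc}(N)$ is integrable with respect to $R$, hence with respect to $S$.

\section{The $\bH$-pseudo optimal strategy}\label{sec:strategy}

Unless otherwise stated, all notions in this section refer to $\bH$. Given $\varphi\in L^2_{\rm loc}(N)$, let $U^\varphi$ be the unique solution of the linear equation
\begin{equation}\label{eq:U}
\ud U=-\frac{U_--\varphi^\top\Delta R}{1+\Delta K^\cH}\,(\alpha^\cH)^\top\ud S-\varphi^\top\ud R,\qquad U_0=0,
\end{equation}
and define the feedback strategy
\begin{equation}\label{eq:feedback}
\theta^\varphi:=\varphi+\frac{U^\varphi_--\varphi^\top\Delta R}{1+\Delta K^\cH}\,\alpha^\cH\in L^2_{\rm loc}(N).
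\end{equation}
Then $U^\varphi=\varphi\cdot N-\theta^\varphi\cdot S$ is the error made when the martingale $\varphi\cdot N$ is tracked by trading according to $\theta^\varphi$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $\lambda\in(1,2]$ and assume one of the following conditions, each of which implies the next:
\begin{equation}\label{eq:hyp}
K^\F_T\le\log\lambda,\qquad\Lambda(\bF)\le\lambda,\qquad1+\rho(\bF)^2\le\lambda,\qquad1+\rho(\bH)^2\le\lambda.
\end{equation}
Then every claim $\xi\in L^2(\cH_T,\bP)$ has at most one $\bH$-pseudo optimal strategy. If $\lambda<2$, the following statements hold.
\begin{itemize}
\item[(i)] $\Theta(\bH)=L^2(N)$ and $\Lambda(\bH)\le1/(2-\lambda)$.
\item[(ii)] Every claim $\xi$ has an $\bH$-pseudo optimal strategy $(\beta,V)$, and
\begin{equation}\label{eq:bound}
\max\big\{\|C_T\|,\ \|(\beta\cdot S)_T\|\big\}\le\frac{\lambda}{2-\lambda}\,\|\xi\|.
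\end{equation}
\item[(iii)] This strategy is determined by
\begin{equation}\label{eq:value}
V_t=\bE\big[Z^{(t)}_T\xi\,\big|\,\cH_t\big],\qquad\ud\langle N\rangle\,\beta=\ud\langle N,V\rangle.
\end{equation}
Moreover, the operator $\T\varphi:=\Pi(U^\varphi_T)$ on $L^2(N)$ has norm at most $2\sqrt{\lambda-1}/\lambda<1$, and
\begin{equation}\label{eq:series}
\beta=\theta^\varphi\quad\text{with}\quad\varphi=\sum_{k\ge0}\T^k\,\Pi\xi.
\end{equation}
\end{itemize}
\end{theorem}

The implications in \eqref{eq:hyp} are given by Lemma~\ref{lem:chain}, so until the end of the proof we assume only that $1+\rho(\bH)^2\le\lambda$. We need three lemmas. The first provides a version of the opportunity process of~\cite{ck} that does not require a martingale measure.

\begin{lemma}\label{lem:opp}
There is a c\`adl\`ag submartingale $\ell$ with $1/\lambda\le\ell\le1$ and the following property. Let $U=u+\psi\cdot S-D$, where $u\in\R$, $\psi\in L^2_{\rm loc}(N)$ and $D$ is predictable, of finite variation and null at zero. Then
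\[
\ell U^2-\ell_-\cdot\big([D]-2U_-\cdot D\big)
\]
is a local submartingale.
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

All our estimates come from the next inequality.

\begin{lemma}\label{lem:key}
Let $u\in\R$, $\varphi,\theta\in L^2_{\rm loc}(N)$ and $U=u+\varphi\cdot N-\theta\cdot S$. Suppose that
\begin{equation}\label{eq:rel}
\theta-\varphi=Y\alpha^\cH\ \text{ on }(t,T],\quad\text{where }Y:=U_--\theta^\top\Delta R.
\end{equation}
Put $m=\varphi\cdot N$ and $n=(\theta-\varphi)\cdot N$. Then, for every constant $\kappa\ge1$, the process
\begin{equation}\label{eq:key}
(\kappa-\ell)U^2+\kappa\langle n\rangle+2(\kappa-\ell_-)\cdot\langle m,n\rangle
\end{equation}
is a local supermartingale on $[t,T]$.
\end{lemma}

\begin{proof}
Put $D=\varphi\cdot R$ and $\Gamma=\theta\cdot R$, so that $U=u-n-\Gamma=u+(\varphi-\theta)\cdot S-D$ and $U_-=Y+\Delta\Gamma$. On $(t,T]$, the structure condition and \eqref{eq:rel} give
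\[
Y\ud D=\ud\langle m,n\rangle,\qquad Y\ud\Gamma=\ud\langle m+n,n\rangle.
\]
By the first expression for $U$, the compensator of $U^2$ has differential
\[
\ud\langle n\rangle+\ud[\Gamma]-2U_-\ud\Gamma=-\ud\langle n\rangle-2\,\ud\langle m,n\rangle-\ud[\Gamma].
\]
By the second expression and Lemma~\ref{lem:opp}, the compensator of $\ell U^2$ has differential at least
\[
\ell_-\big(\ud[D]-2U_-\ud D\big)=\ell_-\big(\ud[D-\Gamma]-\ud[\Gamma]-2\,\ud\langle m,n\rangle\big).
\]
Hence the compensator of \eqref{eq:key} has differential at most $-(\kappa-\ell_-)\ud[\Gamma]-\ell_-\ud[D-\Gamma]\le0$.
\end{proof}

For $\lambda<2$ we set
\[
\delta:=\frac{2-\lambda}{\lambda},\qquad q:=\frac{2\sqrt{\lambda-1}}{\lambda},\qquad\text{so that }\ \delta^2+q^2=1.
\]

\begin{lemma}\label{lem:track}
Let $\lambda<2$. The linear map $\varphi\mapsto\theta^\varphi$ is a bijection of $L^2(N)$, and for $\varphi,\theta\in L^2(N)$ we have
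\begin{equation}\label{eq:track}
\delta\|\varphi\|_N\le\|\theta^\varphi\|_N\le2\|\varphi\|_N,\qquad\|U^\varphi_T\|\le q\|\varphi\|_N,\qquad\Big\|\int_0^T|\theta^\top\ud R|\Big\|\le\frac2\delta\|\theta\|_N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi,\theta\in L^2_{\rm loc}(N)$ and $U=\varphi\cdot N-\theta\cdot S$. If $\theta-\varphi=Y\alpha^\cH$ for some process $Y$, then $\theta^\top\Delta R=\varphi^\top\Delta R+Y\Delta K^\cH$. So $Y=U_--\theta^\top\Delta R$ holds if and only if $(1+\Delta K^\cH)Y=U_--\varphi^\top\Delta R$. It follows that $\theta=\theta^\varphi$ if and only if \eqref{eq:rel} holds with $u=0$ and $t=0$. For a given $\theta$, this relation has exactly one solution $\varphi$: one solves the linear equation
\[
\ud U=-(U_--\theta^\top\Delta R)(\alpha^\cH)^\top\ud N-\theta^\top\ud R,\qquad U_0=0,
\]
and puts $\varphi=\theta-(U_--\theta^\top\Delta R)\alpha^\cH$. Thus $\varphi\mapsto\theta^\varphi$ is a bijection of $L^2_{\rm loc}(N)$.

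Now let $\theta=\theta^\varphi$, and let $\tau$ run through a localizing sequence along which $\langle m\rangle$ and $\langle n\rangle$ are bounded. The process \eqref{eq:key} stopped at $\tau$ is bounded below, so it is a supermartingale null at zero. By the Kunita-Watanabe inequality,
\begin{equation}\label{eq:quad}
(\kappa-1)\|U_\tau\|^2+\kappa\|n_\tau\|^2\le2(\kappa-1/\lambda)\|m_\tau\|\,\|n_\tau\|.
\end{equation}
The choice $\kappa=1$ gives $\|n_\tau\|\le(1-\delta)\|m_\tau\|$. Since $\theta\cdot N=m+n$, the first two inequalities in \eqref{eq:track} follow, with infinite values allowed. In particular the map is a bijection of $L^2(N)$. Next, choose $\kappa=1/(2-\lambda)$ in \eqref{eq:quad} and maximize over $\|n_\tau\|$. This gives
\[
\|U_\tau\|^2\le\frac{(\kappa-1/\lambda)^2}{\kappa(\kappa-1)}\,\|m_\tau\|^2=q^2\|m_\tau\|^2,
\]
and Fatou's lemma yields the bound on $U_T$. Finally, $\theta\cdot R=-U-n$, so that
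\[
\|(\theta\cdot R)_T\|\le2\|\varphi\|_N\le\frac2\delta\|\theta\|_N
\]
for every $\theta\in L^2(N)$. To conclude, apply this to $\epsilon\theta$, where $\epsilon$ is a predictable sign such that $\epsilon\,\theta^\top\ud R=|\theta^\top\ud R|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\em Step 1: the minimal density.} Fix $t$ and write $Z=Z^{(t)}$. Apply Lemma~\ref{lem:key} with $u=1$, $\theta=0$, $\varphi=-\I_{(t,T]}Z_-\alpha^\cH$ and $\kappa=2/\lambda$. Then $U=Z$ and $n=-m$, so the last two terms of \eqref{eq:key} add up to the increasing process $2(\ell_--1/\lambda)\cdot\langle m\rangle$. Hence $(2/\lambda-\ell)Z^2$ is a nonnegative supermartingale on $[t,T]$, and
\begin{equation}\label{eq:Z}
\bE\big[(2/\lambda-\ell_\tau)Z_\tau^2\,\big|\,\cH_t\big]\le1/\lambda
\end{equation}
for every stopping time $\tau\ge t$. If $\lambda<2$, we get $\bE[Z_\tau^2|\cH_t]\le1/(2-\lambda)$. Together with Lemma~\ref{lem:track}, this proves (i).

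{\em Step 2: existence and uniqueness for $\lambda<2$.} By Lemma~\ref{lem:track}, each $\beta\in\Theta(\bH)$ equals $\theta^\varphi$ for exactly one $\varphi\in L^2(N)$. As $\beta\cdot S=\varphi\cdot N-U^\varphi$, condition \eqref{eq:criterion} reads
\[
\varphi=\Pi\xi+\T\varphi.
\]
By \eqref{eq:track}, the norm of $\T$ is at most $q<1$. So there is exactly one solution, given by \eqref{eq:series}.

Put $X=(\beta\cdot S)_T$ and $m_T=(\varphi\cdot N)_T$. The inequality $\|X-m_T\|\le q\|m_T\|$ implies
\[
2\,\bE[Xm_T]\ge\|X\|^2+\delta^2\|m_T\|^2\ge2\delta\|X\|\,\|m_T\|,
\]
and $X=0$ if $m_T=0$. Thus the distance from $X$ to $\R m_T$ is at most $q\|X\|$. Since $C_T$ is orthogonal to $m_T$, we obtain $|\bE[XC_T]|\le q\|X\|\,\|C_T\|$. Consequently
\[
\|\xi\|^2\ge\|X\|^2+\|C_T\|^2-2q\|X\|\,\|C_T\|\ge(1-q^2)\max\{\|X\|^2,\|C_T\|^2\},
\]
which is \eqref{eq:bound}.

{\em Step 3: the value process.} Once $\Lambda(\bH)<\infty$ is known, the argument is classical (compare~\cite{cks} and~\cite[Proposition 4.2]{ccc}). For any $\bH$-pseudo optimal strategy, the orthogonality of $C$ and $N$ gives $\ud\langle N,V\rangle=\ud\langle N\rangle\beta$. So on $(t,T]$ the compensator of $ZV$ has differential
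\[
Z_-\beta^\top\ud R-Z_-(\alpha^\cH)^\top\ud\langle N\rangle\beta=0,
\]
and $ZV$ is a local martingale there. If $\Lambda(\bH)<\infty$, both factors have square-integrable suprema. Then $ZV$ is a martingale and \eqref{eq:value} follows.

{\em Step 4: uniqueness for $\lambda=2$.} By linearity we may take $\xi=0$. With $G=\beta\cdot S$ we then have $V_\tau=-\bE[G_T-G_\tau|\cH_\tau]$ for every stopping time $\tau$. Apply Lemma~\ref{lem:opp} with $\psi=\I_{(\tau,T]}\beta$ and $D=0$. Since $\sup_t|G_t|\in L^2(\bP)$, we get $\bE[(u+G_T-G_\tau)^2|\cH_\tau]\ge\ell_\tau u^2$ for all rational $u$. Therefore
\[
V_\tau^2\le(1-\ell_\tau)\,\bE[(G_T-G_\tau)^2|\cH_\tau].
\]
Let the stopping times $\tau_k\ge t$ localize the local martingale $ZV$ of Step 3. By \eqref{eq:Z} and dominated convergence,
\[
\bE|V_t|\le\bE|Z_{\tau_k}V_{\tau_k}|\le\bE\big[(1-\ell_{\tau_k})Z_{\tau_k}^2\big]^{1/2}\,\|G_T-G_{\tau_k}\|\longrightarrow0.
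\]
Hence $V=0$, and then $\beta=0$ because $\ud\langle N\rangle\beta=\ud\langle N,V\rangle$.
\end{proof}

The hypothesis is only needed on each interval of a partition.

\begin{corollary}\label{cor:partition}
Let $0=t_0<\dots<t_k=T$ and $\lambda\in(1,2)$. Suppose that \eqref{eq:hyp} holds, in one of its forms, for the market restricted to each $[t_{i-1},t_i]$; for instance, that $K^\F_{t_i}-K^\F_{t_{i-1}}\le\log\lambda$. Then every claim $\xi$ has exactly one $\bH$-pseudo optimal strategy, and \eqref{eq:value} holds. The norms $\|C_T\|$, $\|\beta\|_N$ and $\|\int_0^T|\beta^\top\ud R|\,\|$ are bounded by $\|\xi\|$ times a constant depending only on $\lambda$ and $k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} on the last interval, then on the preceding one to the claim $V_{t_{k-1}}$, and so on, and paste the strategies. The bounds follow from \eqref{eq:bound}, \eqref{eq:series} and \eqref{eq:track}. Stochastic exponentials multiply over adjacent intervals, so $\Lambda(\bH)\le(2-\lambda)^{-k}$. Step 3 above then gives \eqref{eq:value}, and with it uniqueness.
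\end{proof}

Together with \eqref{eq:bracket}, the next result expresses the ingredients of \eqref{eq:series} through dual projections of full-information quantities. It has the form of the innovation gain of filtering theory, and for $B=0$ it is the formula of~\cite{s94}.

\begin{proposition}\label{prop:full}
Assume $\rho(\bF)<1$. Then $R=B^{p,\bH}$. For $\zeta\in L^2(\cH_T,\bP)$, with $\zeta^\F_t=\bE[\zeta|\F_t]$ and $\zeta^\cH_t=\bE[\zeta|\cH_t]$, we have
\[
\int\ud\langle N\rangle\,\Pi\zeta=\Big(\langle M,\zeta^\F\rangle+\int(\zeta^\F_--\zeta^\cH_-)\,\ud B\Big)^{p,\bH}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:track}, $\|\theta\|_N\le2(1-q)^{-1}\|(\theta\cdot S)_T\|$ on $L^2(N)$. Apply this to stopped constant strategies and use \eqref{eq:S2}. We find that $N$ is square-integrable, and then, by \eqref{eq:track}, that $R$ has square-integrable variation. The same argument in $\bF$ applies to $M$ and $B$. For bounded $\bH$-predictable $\varphi$, we may thus take expectations in $\varphi\cdot N=\varphi\cdot M+\varphi\cdot B-\varphi\cdot R$, which gives $R=B^{p,\bH}$. Multiplying first by $\zeta$, we get
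\[
\bE[\zeta(\varphi\cdot N)_T]=\bE\Big[\int_0^T\varphi^\top\big(\ud\langle M,\zeta^\F\rangle+\zeta^\F_-\ud B-\zeta^\cH_-\ud R\big)\Big].
\]
The left-hand side is $\bE[\int_0^T\varphi^\top\ud\langle N\rangle\Pi\zeta]$, and in the last term $\ud R$ may be replaced by $\ud B$.
\end{proof}

\begin{remark}\label{rem:ccc}
In~\cite[Proposition 4.7]{ccc} the strategy is written as the Galtchouk-Kunita-Watanabe integrand of $\xi$ under $\bP^*$, plus a term that vanishes for continuous $S$. This cannot replace \eqref{eq:value}. Let $T=1$ and $S_t=W_t+Xt$, where $W$ is a Brownian motion and $X$ is an independent, $\F_0$-measurable, fair $\{0,1\}$-valued variable. Let $\cH_t=\F^S_t$ for $t<1$ and $\cH_1=\F^S_1\vee\sigma(X)$, and take $\xi=X$. Both $\alpha^\F$ and $\alpha^\cH$ are bounded, so the assumptions of~\cite{ccc} hold. Under $\bP^*$, $S$ is a Brownian motion independent of $X$, and the formula gives $\beta=0$. The cost would then be $\pi_t=\bE[X|\cH_t]$. But $\ud\langle\pi,N\rangle_t=\pi_t(1-\pi_t)\ud t\ne0$, so this strategy is not optimal. The reason is that the restriction of $\bP^*$ to $\cH_T$ need not be minimal for $\bH$. This was shown, with essentially the same model, in~\cite[Example 3.4]{kr}.
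\end{remark}

\section{Critical market models}\label{sec:models}

In this section we show that Theorem~\ref{th:main} cannot be improved. Call a model {\em regular} if $d=1$, $\bH=\bF^S$ and the minimal martingale measure $\bP^*$ exists. For $\lambda>1$, let $\mathcal J_\lambda$ be the class of regular models with $K^\F_T\le\log\lambda$. Let $\mathcal D_\lambda$ be the class of regular models with continuous $S$ and $\Lambda(\bF)\le\lambda$. In both classes the problem under full information is well posed for every $\lambda$, by~\cite{ms95} and~\cite{dmsss} respectively.

\begin{theorem}\label{th:sharp}
In each of the classes $\mathcal J_\lambda$ and $\mathcal D_\lambda$ the following statements hold.
\begin{itemize}
\item[(i)] If $\lambda<2$, the supremum of $\|C_T\|/\|\xi\|$ over all models and nonzero claims is $\lambda/(2-\lambda)$, and the supremum of $\Lambda(\bH)$ is $1/(2-\lambda)$.
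\item[(ii)] If $\lambda\ge2$, there is a model in which some claim has no $\bH$-pseudo optimal strategy.
\item[(iii)] If $\lambda>2$, there is a model in which the claim $\xi=0$ has an $\bH$-pseudo optimal strategy with $V_0=1$.
\end{itemize}
\end{theorem}

We use the time interval $[0,\infty]$. All prices below are constant after an a.s. finite time, and a deterministic time change brings the models to $[0,T]$. Given $h,\gamma>0$, put
\[
s:=e^{-\gamma h},\qquad\lambda_h:=\frac{e^h-s}{1-s},\qquad\text{so that }\ \lim_{h\to0}\lambda_h=1+\frac1\gamma.
\]
In the first two models $S_t=\bar S_{t\wedge\tau}$. Here $\tau$ is independent of $\bar S$, takes values in $\{h,2h,\dots\}$ and satisfies $\bP(\tau>nh)=s^n$. Condition \eqref{eq:S2} holds since $\tau$ has exponential tails. The continuous part of $[S]$ stops growing at $\tau$, so $\tau$ is a stopping time of $\bH=\bF^S$.

\subsection{A jump-diffusion market model}

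Let $W$ be a Brownian motion and $\sigma$ a standard exponential variable, with $W,\sigma,\tau$ independent. For $\varepsilon\in(0,1)$ put
\[
\bar S_t=\varepsilon W_t+\I_{\{\sigma\le t\}}.
\]
The unobservable factor is $\nu=\lceil(\sigma\wedge\tau)/h\rceil$, and $\bF$ is the initial enlargement of $\bH$ by $\nu$. For $0\le u<h$ we have
\[
\bP(\sigma\wedge\tau>nh+u\,|\,\nu=n+1)=\frac{e^{-u}-se^{-h}}{1-se^{-h}},
\]
and a.s. $S$ jumps if and only if $\sigma\wedge\tau<\nu h$. So the $\bF$-intensity of the jump is
\[
j_t=\frac{e^{-u}}{e^{-u}-se^{-h}}\quad\text{if }t=(\nu-1)h+u\le\sigma\wedge\tau\text{ with }u>0,
\]
and $j_t=0$ otherwise. Hence $\ud B=j\,\ud t$, $\ud\langle M\rangle=(\varepsilon^2+j)\ud t$ up to $\tau$, and $\alpha^\F=j/(\varepsilon^2+j)$. It follows that $\alpha^\F\Delta M<1$ and
\[
K^\F_\infty\le\int_0^\infty j_t\,\ud t\le\int_0^h\frac{e^{-u}\,\ud u}{e^{-u}-se^{-h}}=\log\lambda_h.
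\]
By Lemma~\ref{lem:chain} the model is regular, and it belongs to $\mathcal J_{\lambda_h}$. Note that $K^\cH_\infty=(\sigma\wedge\tau)/(1+\varepsilon^2)$ is unbounded.

\subsection{A diffusion market model}

Now we want $\tau$ to be determined by the price for the informed agent, and independent of it for the others. A related loss of completeness is constructed, by a different method, in~\cite{kr}.

Under a probability $\bP^*$, let $W^*$ be a Brownian motion and let $(\chi_n)_{n\ge1}$ be i.i.d. uniform variables on $[0,1)$, independent of $W^*$. Let $\bF$ be generated by $W^*$, with all the $\chi_n$ known at time $0$. With $\Phi$ the standard normal distribution function, put
\[
\chi_n'=\chi_n+\Phi\Big(\frac{W^*_{nh}-W^*_{(n-1)h}-h}{\sqrt h}\Big)\ \ ({\rm mod}\ 1),\qquad\tau=h\min\{n\ge1:\chi'_n>se^{-h}\},
\]
and $S_t=W^*_{t\wedge\tau}$. Conditioning on $W^*$ shows that the $\chi_n'$ are i.i.d. uniform and independent of $W^*$. Since
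\begin{equation}\label{eq:sum}
\sum_{k\ge1}e^{kh}(se^{-h})^{k-1}(1-se^{-h})=\lambda_h,
\end{equation}
we can define a probability $\bP$ by
\[
\frac{\ud\bP}{\ud\bP^*}=\lambda_h^{-1}e^{\tau}\,\E(W^*)_\tau=\lambda_h^{-1}e^{W^*_\tau+\tau/2}.
\]
Then $\bP(\tau>nh)=s^n$, and $W_t=W^*_t-t\wedge\tau$ is a $\bP$-Brownian motion independent of $\tau$. So $S$ has the required form, with
\[
\bar S_t=W_t+t.
\]

Let $G$ be the $\bF$-density process of $\bP$ with respect to $\bP^*$. After tilting by $\E(W^*)$ over finitely many periods following $nh$, the arguments of $\Phi$ in these periods are i.i.d. standard normal and independent of $\F_{nh}$. The corresponding $\chi'_k$ are therefore i.i.d. uniform given $\F_{nh}$. By \eqref{eq:sum},
\[
G_{nh}=e^{W^*_{nh}+nh/2}\quad\text{on }\{\tau>nh\}.
\]
On $\{\tau=nh\}$ the right-hand side is an upper bound for $G_{nh}$. Thus $G_0=1$ and, by the martingale property, $G_t\le e^he^{W^*_t+t/2}$ on $\{t<\tau\}$.

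By martingale representation, $G=\E(\alpha^\F\cdot W^*)$ for an $\bF$-predictable $\alpha^\F$ vanishing after $\tau$. By Girsanov's theorem, \eqref{eq:SC} holds and $L^{(0)}=1/G$. On $\{t<\tau\}$ we have
\[
\bE\big[(L^{(t)}_\infty)^2\big|\F_t\big]=G_t\,\lambda_h\,\bE^{\bP^*}\big[\E(-W^*)_\tau\big|\F_t\big]\le e^h\lambda_h,
\]
while $L^{(t)}=1$ on $\{t\ge\tau\}$. Hence $\bP^*$ is the minimal martingale measure, and the model belongs to $\mathcal D_{e^h\lambda_h}$.

\subsection{The $\bH$-pseudo optimal strategies in the two models}

In the jump-diffusion model put
\[
a=\frac1{1+\varepsilon^2},\qquad Y_t=e^{(1-a)t}\I_{\{t<\sigma\}},\qquad O_t=a\varepsilon W_{t\wedge\sigma}-(1-a)\big(\I_{\{\sigma\le t\}}-t\wedge\sigma\big).
\]
In the diffusion model put $a=1$, $Y=\E(-\bar S)$ and $O=0$. In both cases
\[
\ud Y=Y_-(-a\,\ud\bar S+\ud O),\qquad\bE[Y_t^2]=e^{-(2a-1)t}.
\]
Moreover, $O$ stopped at $\tau$ is an $\bH$-martingale strongly orthogonal to $N$; in the first model this is the identity $a\varepsilon^2=1-a$. Set $r:=e^{-(2a-1)h}<1$.

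\begin{lemma}\label{lem:seq}
In both models, for every absolutely summable real sequence $(b_n)_{n\ge0}$ there are a claim $\xi$ and an $\bH$-pseudo optimal strategy for $\xi$ such that $V_0=b_0$ and
\[
\|\xi\|^2=\frac1{1-s}\sum_{n\ge1}\big(\sqrt r\,b_{n-1}-\sqrt s\,b_n\big)^2,\qquad\|C_\infty\|^2\ge\frac1{1-s}\sum_{n\ge1}\big(b_n-\sqrt{rs}\,b_{n-1}\big)^2.
\]
\end{lemma}

\begin{proof}
Put $x_n=b_n(rs)^{-n/2}$ and $g_t=x_nY_{t-}\I_{\{t\le\tau\}}$ for $nh<t\le(n+1)h$. Define
\[
\beta=-ag,\qquad C=x_0+g\cdot O+A',\qquad A'_t=\sum_{1\le n\le t/h}\frac{x_n-x_{n-1}}{1-s}\,Y_{nh}\I_{\{\tau\ge nh\}}\big(\I_{\{\tau>nh\}}-s\big).
\]
We have $\bE[g_t^2]\le b_n^2$ on $(nh,(n+1)h]$, and $\langle N\rangle$, $R$, $\langle O\rangle$ have bounded densities. By Minkowski's inequality, $\beta\in\Theta(\bH)$ and $g\cdot O$ is a square-integrable martingale. Since $\tau$ is geometric and independent of $\bar S$, the process $A'$ is a martingale, and
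\[
\|A'_\infty\|^2=\frac1{1-s}\sum_{n\ge1}(rs)^n(x_n-x_{n-1})^2=\frac1{1-s}\sum_{n\ge1}\big(b_n-\sqrt{rs}\,b_{n-1}\big)^2.
\]
It moves only at the times $nh$, at which $N$ and $O$ a.s. do not jump, so it is strongly orthogonal to $N$ and to $g\cdot O$. Hence $V=C+\beta\cdot S$ defines an $\bH$-pseudo optimal strategy for $\xi:=V_\infty$, and $\|C_\infty\|\ge\|A'_\infty\|$. By induction on $n$, we have $V_t=x_nY_t$ for $nh\le t<(n+1)h\le\tau$. Therefore
\[
\xi=\frac{x_{n-1}-sx_n}{1-s}\,Y_{nh}\quad\text{on }\{\tau=nh\}.
\]
As $\bE[Y_{nh}^2\I_{\{\tau=nh\}}]=r^ns^{n-1}(1-s)$, the formula for $\|\xi\|^2$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
If $\gamma>1/(\lambda-1)$ and $h$ is small, then $e^h\lambda_h\le\lambda$, and the two models belong to $\mathcal J_\lambda$ and $\mathcal D_\lambda$ respectively.

(i) The upper bounds are given by Theorem~\ref{th:main}. Here $\gamma>1$, so $s<r$. Take $b_n=\I_{\{n\le k\}}$ in Lemma~\ref{lem:seq} and let $k\to\infty$. This shows that
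\[
\sup_\xi\frac{\|C_\infty\|}{\|\xi\|}\ge\frac{1-\sqrt{rs}}{\sqrt r-\sqrt s}.
\]
Next, $b_n=(s/r)^{n/2}$ gives $V_0=1$ and $\|\xi\|^2=(r-s)/(1-s)$. By \eqref{eq:value} and the Cauchy-Schwarz inequality, $\Lambda(\bH)\ge(1-s)/(r-s)$. As $h,\varepsilon\to0$, these two lower bounds tend to $(\gamma+1)/(\gamma-1)$ and $\gamma/(\gamma-1)$. As $\gamma\downarrow1/(\lambda-1)$, the latter tend to $\lambda/(2-\lambda)$ and $1/(2-\lambda)$.

(ii) It suffices to treat $\lambda=2$. By (i), for each $k\ge1$ the class contains a model with price $S^k$ and a claim $\xi_k$ of norm one whose unique optimal cost has norm at least $2^k$. Form the disjoint union of these models, with weights $2^{-k}$. On the $k$-th piece use the price $1/k+c_kS^k$, where the constants $c_k>0$ are so small that \eqref{eq:S2} holds. The initial price reveals $k$, so the new model is in the same class. The claim equal to $\xi_k$ on the $k$-th piece has norm one. An optimal strategy for it would restrict to an optimal strategy on each piece. Its cost would satisfy $\|C_\infty\|^2\ge\sum_k2^{-k}4^k=\infty$, a contradiction.

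(iii) Choose $\gamma$ with $1/(\lambda-1)<\gamma<1$, and $\varepsilon$ so small that $2a-1>\gamma$. Then $r<s$, and Lemma~\ref{lem:seq} with $b_n=(r/s)^{n/2}$ gives $\xi=0$ and $V_0=1$.
\end{proof}

\subsection{Continuous prices with bounded tradeoff}

If the price is continuous and the tradeoff is bounded as well, the threshold is larger than $\log2$ but still finite. We use the following result of~\cite{dmsss}: if $S$ is continuous and $\Lambda(\bH)<\infty$, then every claim has a unique F\"ollmer-Schweizer decomposition.

\begin{proposition}\label{prop:cont}
\begin{itemize}
\item[(i)] If $S$ is continuous and $K^\F_T\le c<3\log3-2\approx1.296$, then every claim has exactly one $\bH$-pseudo optimal strategy, and \eqref{eq:value} holds.
\item[(ii)] There is a regular model with continuous $S$ and $K^\F_T=8/5$ in which $\xi=0$ has an $\bH$-pseudo optimal strategy with $V_0=1$.
\end{itemize}
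\end{proposition}

\begin{proof}
(i) Since $\int_0^{2/3}(2-3x)(1-x)^{-2}\ud x=3\log3-2$, there is an increasing function $f:[0,c]\to(0,2/3)$ with $f'=(1-f)^2/(2-3f)$. Below, $f$ and $f'$ are evaluated at $c-K^\F$. Fix $t$, and put $Z=Z^{(t)}$ and $\ud J=(\alpha^\cH)^\top\ud[S]\,\alpha^\F$. As $\langle M\rangle=\langle N\rangle=[S]$, on $(t,T]$ we have
\[
\ud(Z^2)=Z^2\big(-2(\alpha^\cH)^\top\ud N+\ud K^\cH\big)=Z^2\big(-2(\alpha^\cH)^\top\ud M+3\,\ud K^\cH-2\,\ud J\big).
\]
Let $\tau\ge t$ be an $\bH$-stopping time such that $Z$ and $K^\cH-K^\cH_t$ are bounded on $[t,\tau]$. Up to $\tau$, the two stochastic integrals are martingales in their respective filtrations. Hence $\bE[\int_t^\tau Z^2(\ud J-\ud K^\cH)|\cH_t]=0$. Apply It\^o's formula to $fZ^2$ in $\bF$ and add twice this identity. We obtain
\[
\bE\big[(fZ^2)_\tau-(fZ^2)_t\big|\cH_t\big]=-\bE\Big[\int_t^\tau Z^2\big((2-3f)\ud K^\cH-2(1-f)\ud J+f'\ud K^\F\big)\Big|\cH_t\Big].
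\]
The integral is nonnegative by the Kunita-Watanabe inequality, because $(2-3f)f'=(1-f)^2$. Thus $\bE[Z_\tau^2|\cH_t]\le2/(3f(0))$ along a localizing sequence, and $\Lambda(\bH)<\infty$. The result quoted above and Step 3 in the proof of Theorem~\ref{th:main} give the claim.

(ii) Let $c=8/5$ and $p=1/(1+e^{3c/2})$. Let $\nu\ge1$ be an integer-valued variable with $\bP(\nu>n)=p^n$, independent of a Brownian motion $W$, and put
\[
S_t=W_{t\wedge\nu}+\sqrt c\,(t\wedge\nu-\nu+1)^+.
\]
Let $\bF$ be the initial enlargement of $\bH=\bF^S$ by $\nu$. Then $\alpha^\F=\sqrt c\,\I_{(\nu-1,\nu]}$ and $K^\F_\infty=c$. For $n\le t\le n+1$ put $E_t=\exp(\sqrt c(S_t-S_n)-c(t-n)/2)$. On $\{\nu>n\}$ and in this period, Bayes' rule and It\^o's formula give
\[
\alpha^\cH_t=\frac{\sqrt c\,(1-p)E_t}{p+(1-p)E_t},\qquad Z^{(n)}_t=\frac1{p+(1-p)E_t}.
\]
Let $X=c+\sqrt c\,W_1$. Using a Gaussian shift and then $\cosh y\le e^{y^2/2}$, we find
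\begin{align*}
\mu:=\bE\big[(Z^{(0)}_1)^2\I_{\{\nu>1\}}\big]&=\frac1{4p}\,\bE\Big[\frac{e^{-X}}{\cosh^2(X/2)}\Big]=\frac{e^{-c/2}}{4p}\,\bE\Big[\frac1{\cosh^2(\sqrt c\,W_1/2)}\Big]\\
&\ge\frac{e^c+e^{-c/2}}{4\sqrt{1+c/2}}>\frac{5.40}{5.37}>1.
\end{align*}
Put $\xi_n=\mu^{-n}Z^{(0)}_n\I_{\{\nu>n\}}$. The model starts afresh at time $n$ on $\{\nu>n\}$, so
\[
\|\xi_n\|^2=\mu^{-n},\qquad\bE\big[Z^{(n)}_{n+1}\xi_{n+1}\big|\cH_n\big]=\xi_n.
\]
We have $\ud K^\cH\le c\,\ud t$ and $c/3<\log2$. So Corollary~\ref{cor:partition}, with $\bH$ in the role of both filtrations, applies on $[n,n+1]$ with three subintervals. It gives decompositions
\[
\xi_{n+1}=\xi_n+\int_n^{n+1}\beta\,\ud S+A_{n+1}-A_n,
\]
in which all the relevant norms are $O(\mu^{-n/2})$. Summing over $n$, we obtain $0=1+(\beta\cdot S)_\infty+A_\infty$, where $\beta\in\Theta(\bH)$ and $A$ is a square-integrable martingale strongly orthogonal to $N$.
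\end{proof}

\begin{thebibliography}{99}

\bibitem{bjjn} T.~R. Bielecki, J.~Jakubowski, M.~Jeanblanc and M.~Niew\k{e}g{\l}owski. Semimartingales and shrinkage of filtration. {\em Ann. Appl. Probab.}, 31:1376--1402, 2021.

\bibitem{ccc} C.~Ceci, K.~Colaneri and A.~Cretarola. Local risk-minimization under restricted information on asset prices. {\em Electron. J. Probab.}, 20, no.~96, 2015. Statements and numbering are quoted from arXiv:1312.4385.

\bibitem{ccc2} C.~Ceci, K.~Colaneri and A.~Cretarola. The F\"ollmer-Schweizer decomposition under incomplete information. {\em Stochastics}, 89:1166--1200, 2017. Quoted from arXiv:1511.05465.

\bibitem{ccr} C.~Ceci, A.~Cretarola and F.~Russo. BSDEs under partial information and financial applications. {\em Stochastic Process. Appl.}, 124:2628--2653, 2014.

\bibitem{ck} A.~\v{C}ern\'y and J.~Kallsen. On the structure of general mean-variance hedging strategies. {\em Ann. Probab.}, 35:1479--1531, 2007.

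\bibitem{cks} T.~Choulli, L.~Krawczyk and C.~Stricker. $\mathcal E$-martingales and their applications in mathematical finance. {\em Ann. Probab.}, 26:853--876, 1998.

\bibitem{dmsss} F.~Delbaen, P.~Monat, W.~Schachermayer, M.~Schweizer and C.~Stricker. Weighted norm inequalities and hedging in incomplete markets. {\em Finance Stoch.}, 1:181--227, 1997.

\bibitem{dt} F.~Delbaen and S.~Tang. Harmonic analysis of stochastic equations and backward stochastic differential equations. {\em Probab. Theory Related Fields}, 146:291--336, 2010.

\bibitem{fs91} H.~F\"ollmer and M.~Schweizer. Hedging of contingent claims under incomplete information. In {\em Applied Stochastic Analysis}, pages 389--414. Gordon and Breach, 1991.

\bibitem{hj} L.~P. Hansen and R.~Jagannathan. Implications of security market data for models of dynamic economies. {\em J. Political Economy}, 99:225--262, 1991.

\bibitem{js} J.~Jacod and A.~N. Shiryaev. {\em Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.

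\bibitem{kr} C.~Kardaras and J.~Ruf. Filtration shrinkage, the structure of deflators, and failure of market completeness. {\em Finance Stoch.}, 24:871--901, 2020.

\bibitem{ms95} P.~Monat and C.~Stricker. F\"ollmer-Schweizer decomposition and mean-variance hedging for general claims. {\em Ann. Probab.}, 23:605--628, 1995.

\bibitem{pp} P.~Protter. {\em Stochastic Integration and Differential Equations}. Springer, 2nd edition, 2004.

\bibitem{s94b} M.~Schweizer. Approximating random variables by stochastic integrals. {\em Ann. Probab.}, 22:1536--1575, 1994.

\bibitem{s94} M.~Schweizer. Risk-minimizing hedging strategies under restricted information. {\em Math. Finance}, 4:327--342, 1994.

\bibitem{s01} M.~Schweizer. A guided tour through quadratic hedging approaches. In {\em Option Pricing, Interest Rates and Risk Management}, pages 538--574. Cambridge University Press, 2001.

\end{thebibliography}

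\appendix
\section{The opportunity process}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:opp}]
{\em Step 1: construction of $\ell$.} Write $\X_t=\X_t(\bH)$ and put
\[
\ell^0_t=\operatorname*{ess\,inf}_{X\in\X_t}\bE[(1-X)^2|\cH_t].
\]
By \eqref{eq:sharpe2}, $1/\lambda\le\ell^0_t\le1$. The space $\X_t$ is stable under multiplication by bounded $\cH_t$-measurable variables. So the family above is directed downwards, and there are $X_k\in\X_t$ with $1\ge\bE[(1-X_k)^2|\cH_t]\downarrow\ell^0_t$. The same stability, used on the sets $\{|y|\ge\epsilon\}$, gives
\begin{equation}\label{eq:dp}
\bE[(y-X)^2|\cH_r]\ge\ell^0_r\,y^2
\end{equation}
for $r\in[0,T]$, $y\in L^2(\cH_r,\bP)$ and $X\in\X_r$. By continuity, \eqref{eq:dp} holds for $X$ in the $L^2$-closure of $\X_r$.

Let $G=x+z^\top S$ with $(x,z)\in\R\times\R^d$, and let $r<t$. We have $G_t(1-X_k)=G_r-X$, where $X=G_tX_k-z^\top(S_t-S_r)$. Since $\bE[X_k^2|\cH_t]\le4$, truncating $G_t$ shows that $X$ lies in the closure of $\X_r$. Applying \eqref{eq:dp} and letting $k\to\infty$, we get
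\[
\bE[\ell^0_tG_t^2|\cH_r]\ge\ell^0_rG_r^2.
\]
In particular $\ell^0$ is a submartingale. For $t<T$ let $\ell_t$ be its right limit along the rationals, and let $\ell_T=1$. Then $\ell$ is c\`adl\`ag and adapted, with values in $[1/\lambda,1]$. By \eqref{eq:S2} and dominated convergence, $\ell G^2$ is a submartingale for every $(x,z)$.

{\em Step 2: an identity.} For a locally bounded predictable process $w$ and $\psi\in L^2_{\rm loc}(N)$, put $X=\psi\cdot S$ and define the special semimartingale
\[
Q(w,\psi)=w^2\cdot\ell+2w\cdot\big(\ell_-\cdot X+[\ell,X]\big)+\int\ell\,\ud[X].
\]
For $U=U_0+X-D$, integration by parts gives
\[
\ud(\ell U^2)=U_-^2\,\ud\ell+2U_-\big(\ell_-\ud U+\ud[\ell,U]\big)+\ell\,\ud[U].
\]
Since $D$ is predictable and of finite variation,
\[
\ud[\ell,D]=\Delta D\,\ud\ell,\quad\ell\,\ud[X,D]=\Delta D\big(\ell_-\ud X+\ud[\ell,X]\big),\quad\ell\,\ud[D]=\ell_-\ud[D]+(\Delta D)^2\ud\ell.
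\]
Collecting terms, we obtain
\begin{equation}\label{eq:Q}
\ell U^2-\ell_-\cdot\big([D]-2U_-\cdot D\big)=\ell_0U_0^2+Q(U_--\Delta D,\psi).
\end{equation}

{\em Step 3: every $Q(w,\psi)$ is a local submartingale.} Write the compensators of $\ell$, $\ell_-\cdot S+[\ell,S]$ and $\int\ell\,\ud[S]$ as integrals with respect to one predictable increasing process $\Xi$. Their densities form a symmetric predictable matrix $\Sigma$ of order $d+1$. For bounded $\psi$, the compensator of $Q(w,\psi)$ is
\[
\int(w,\psi^\top)\,\Sigma\,(w,\psi^\top)^\top\ud\Xi.
\]
By Step 1 and \eqref{eq:Q} with $U=G$ and $D=0$, outside one $(\bP\otimes\ud\Xi)$-null set this quadratic form is nonnegative at $(x+z^\top S_-,z)$ for all rational $(x,z)$. These points are dense in $\R^{d+1}$, so $\Sigma$ is positive semidefinite. This proves the assertion for bounded $\psi$.

In general, put $e_k=\I_{\{|\psi|\le k\}}$. Then $e_k\cdot Q(w,\psi)=Q(e_kw,e_k\psi)$ has an increasing compensator for every $k$. Letting $k\to\infty$, we see that the compensator of $Q(w,\psi)$ is increasing. In view of \eqref{eq:Q}, the lemma follows.
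\end{proof}

\end{document}
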